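\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\cnt}{\mathrm{count}}
\newcommand{\sharpP}{\texttt{\#P}}
\newcommand{\knap}{\textup{\#\textsc{Knapsack}}}

\begin{document}

\title{A Short Proof of the Hardness of Optimal Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalakis, Deckelbaum and Tzamos~\cite{DDT14} proved that finding and running
a revenue-optimal auction is \sharpP-hard, already for one additive bidder whose
item values are independent and have two-point supports. We give a short,
self-contained proof of their theorem at full strength. On our instances, two
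inequalities reduce mechanism design to maximizing a concave function of one
variable. One allocation probability reveals the sign of a slope of this
function, and the digits of that slope count the solutions of a knapsack
instance. The proof needs no dual program, flow, intermediate ranking problem
or numerical estimate, and every instance is given by an explicit formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller has several items and knows the distribution of a bidder's values for
them. Which auction maximizes the expected revenue? For one item,
Myerson~\cite{Myerson81} gave an answer that is easy to compute and to run. For
many items the answer is the solution of a linear program, but that program has
exponential size even when the values are independent and each has only two
possibilities. Daskalakis, Deckelbaum and Tzamos showed that this case is in
fact intractable.

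\begin{theorem}[\cite{DDT14}]\label{thm:main}
Consider one additive, quasi-linear bidder with independent item values, each
supported on two rational numbers and having rational probabilities.
\begin{enumerate}
\item[(a)] If the optimal mechanism design problem for such bidders has an
expected polynomial-time solution, then
$\mathtt{P}^{\#\mathtt{P}}\subseteq\mathtt{ZPP}$.
\item[(b)] The following promise problem is \sharpP-hard. We are given an
instance, a type and an item. Either all optimal mechanisms give this item to
this type with probability $0$ in equilibrium, or all of them do so with
probability $1$. Decide which.
\end{enumerate}
\end{theorem}

Our contribution is a simpler proof. It reduces directly from counting knapsack
solutions, and the hardness of that problem is the only outside result it uses.
As in~\cite{DDT14}, hardness refers to polynomial-time Turing reductions. All
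of our queries satisfy the promise.

\subsection{The Optimal Mechanism Design Problem}\label{sec:problem}

We use the model of~\cite{DDT14}.

\smallskip\noindent{\sc Input:} The two possible values of each item and their
probabilities, written in binary. The seller has one copy of each item. The
bidder's utility is the total value of the items she gets, minus her payment.
She is free not to participate.

\smallskip\noindent{\sc Desired Output:} An auction whose expected revenue in
equilibrium is as large as possible. It may be randomized, direct or indirect,
and encoded in any way. An {\em expected polynomial-time solution} consists of
two algorithms, each running in expected polynomial time. The first,
$\mathcal C$, maps an instance to the encoding of an optimal auction. The
second, $\mathcal S$, takes the instance, this encoding and a type, and samples
the allocation and payment of that type in equilibrium.

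\subsection{Techniques}\label{sec:techniques}

Take two items with independent values uniform on $\{1,2\}$, an example of Hart
and Nisan~\cite{HN12}. The seller might price each item at $2$, or the bundle
at $3$, or the bundle at $2$. These choices leave utility $t=0,1,2$ to the
highest type and earn $2,\frac94,2$, respectively. Our instances generalize this
example. The seller's only real decision is the utility $t$ of the highest type,
and the revenue $F(t)$ is concave and piecewise linear.

The work in~\cite{DDT14} lies in placing the maximizer of such a function at a
subset sum of prescribed rank. We never try to place the maximizer. We fix the
interval $[T,T+1]$, where $T$ is a knapsack capacity, and ask only whether $F$
rises or falls there. The slope is a sum over the solutions of the knapsack
instance, and one extra item lets us shift it by an amount of our choice. The
steps are as follows.
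\begin{itemize}
\item Section~\ref{sec:bound} defines the instances and bounds the revenue of
any mechanism.
\item Section~\ref{sec:char} identifies the optimal mechanisms and shows that
each reveals the sign of the slope.
\item Section~\ref{sec:hard} recovers the number of knapsack solutions from such
signs.
\end{itemize}

\subsection{Related Work}\label{sec:related}

The closest work is~\cite{DDT14}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. We take four ideas from it: bounding revenue
through incentive constraints between neighboring types; making the highest type
the only one with a positive coefficient in that bound; the resulting form of the
optimal utility and allocation; and querying an item whose two values differ by
$1$. Our instances form a subfamily of those characterized there, so
Lemmas~\ref{lem:bound}--\ref{lem:opt} are short direct proofs of facts
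essentially due to~\cite{DDT14}. They replace the passage through three linear
programs, a minimum-cost flow and complementary slackness.

The main difference is the reduction. In~\cite{DDT14} a problem called
{\sc LexRank} is introduced and proved hard by solving a triangular system of
counts. The weights are then padded and perturbed to put the subsets in a
prescribed order. Finally, a probability that stops the flow at the right subset
is found using binomial identities, the intermediate value theorem and a
derivative bound. Here the one-line identity~\eqref{eq:key} and a binary search
take the place of all three steps.

Tuning one probability by binary search until a count is exposed is a device
from the same authors' work on pricing a single bundle~\cite{DDT12}. Liu, Liu and
Wang~\cite{LLW26} also recover a count by binary search, reading each comparison
from the allocation of an arbitrary optimal mechanism. Their hard instances have
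identically distributed items with growing support, and their analysis uses a
perturbation and a stability bound. Chen, Matikas, Paparas and
Yannakakis~\cite{CMPY18} prove hardness for two-point supports when the mechanism
must be deterministic. None of these three results gives
Theorem~\ref{thm:main}. Reading the coefficients of a polynomial from the digits
of one of its values is a standard device in counting complexity.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be the set of items. Item $i$ has the {\em high} value $a_i+d_i$ with
probability $p_i\in(0,1)$ and the {\em low} value $a_i$ otherwise, where
$a_i,d_i>0$. We name a type by its set $S\subseteq N$ of {\em low} items, so the
highest type is $\emptyset$. (This is the complement of the convention
in~\cite{DDT14}.) Type $S$ has value vector $\vec v(S)$ and probability
\[
\pi(S)=\prod_{i\in S}(1-p_i)\prod_{i\notin S}p_i>0 .
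\]
Expectations $\E$ are over $S\sim\pi$. We write $d(S)=\sum_{i\in S}d_i$,
$S-i=S\setminus\{i\}$ and $x^+=\max\{x,0\}$.

A {\em direct mechanism} specifies allocation probabilities
$\vec q(S)\in[0,1]^N$ and an expected payment $\tau(S)\in\mathbb R$ for each
reported type. Its revenue is $\Rev=\E[\tau(S)]$, and a truthful report gives
utility $u(S)=\vec v(S)\cdot\vec q(S)-\tau(S)$. We describe the mechanism by the
pair $(u,q)$.

\begin{definition}
A direct mechanism is {\em feasible} if it is individually rational, meaning
$u\ge0$, and incentive compatible, meaning that no type $R$ gains by reporting a
type $S$:
\begin{equation}\label{eq:ic}
u(R)\ \ge\ u(S)+\sum_{i\in S\setminus R}d_iq_i(S)-\sum_{i\in R\setminus S}d_iq_i(S)
\qquad\text{for all }R,S\subseteq N.
\end{equation}
\end{definition}

\subsection{Our Proof Plan}\label{sec:plan}

By the revelation principle, it is enough to study feasible direct mechanisms.
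Indeed, the equilibrium allocation probabilities and expected payments of any
auction form a feasible direct mechanism, because each type could stay out or
copy the strategy of another. Conversely, truthful reporting is an equilibrium of
any feasible direct mechanism.\footnote{In~\cite{DDT14} an indifferent bidder
picks the action with the highest expected payment. Under this rule a feasible
direct mechanism earns at least its truthful revenue, so the optimal revenue is
the same.} Thus every optimal auction induces an optimal feasible direct
mechanism. We will exhibit an allocation probability that is the same in all of
the latter, equals $0$ or $1$, and is hard to compute.

\section{A Direct Approach}\label{sec:bound}

\subsection{A Family of Instances}

Choose positive integers $d_i$ and rational probabilities $p_i\in(0,1)$. Let
$\mu=\E|S|=\sum_i(1-p_i)$, and suppose that $\mu>\frac12$. We complete the
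instance by setting
\begin{equation}\label{eq:a}
a_i=2c\,p_id_i,\qquad\text{where}\quad c=\frac1{2\mu-1}>0 .
\end{equation}
We fix such an instance until the end of Section~\ref{sec:char}, and put
$H=\sum_ip_i(a_i+d_i)$.

\subsection{An Upper Bound on Revenue}

\begin{lemma}\label{lem:bound}
Every feasible mechanism satisfies
\[
\Rev\ \le\ H+c\,\E\big[(1-2|S|)\,u(S)\big].
\]
Equality holds if and only if, for all $S$ and $i$,
\begin{equation}\label{eq:q}
q_i(S)=
\begin{cases}
1&\text{if } i\notin S,\\
\big(u(S-i)-u(S)\big)/d_i&\text{if } i\in S.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The right side of~\eqref{eq:q} is an upper bound on $q_i(S)$; for $i\in S$ this
is~\eqref{eq:ic} with $R=S-i$. Substitute these bounds into
$\Rev=\E[\vec v(S)\cdot\vec q(S)-u(S)]$ and use $a_i/d_i=2cp_i$ to get
\[
\Rev\ \le\ H+2c\sum_{i\in N}\E\big[\one_{i\in S}\;p_i\,(u(S-i)-u(S))\big]-\E[u(S)].
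\]
All values and all $\pi(S)$ are positive, so equality is equivalent
to~\eqref{eq:q}. Since $p_i\,\pi(S)=(1-p_i)\,\pi(S-i)$ for $i\in S$, the $i$-th
term of the sum equals
\[
\E\big[\big((1-p_i)\one_{i\notin S}-p_i\one_{i\in S}\big)\,u(S)\big]
=\E\big[(1-p_i-\one_{i\in S})\,u(S)\big].
\]
These terms add up to $\E[(\mu-|S|)\,u(S)]$, and
$2c(\mu-|S|)-1=c\,(1-2|S|)$.
\end{proof}

\section{Characterizing the Optimal Mechanisms}\label{sec:char}

The coefficient $1-2|S|$ is negative for every type except $\emptyset$. So once
$t=u(\emptyset)$ is chosen, the seller wants all other utilities to be as small
as possible.

\subsection{A One-Parameter Family of Mechanisms}

For $t\ge0$, let $M_t$ be the mechanism with utilities
\[
u_t(S)=(t-d(S))^+
\]
and with allocation probabilities given by~\eqref{eq:q}.

\begin{lemma}\label{lem:feasible}
$M_t$ is feasible.
\end{lemma}

\begin{proof}
Clearly $u_t\ge0$. Also $q_i(S)\in[0,1]$, since $x\mapsto x^+$ is nondecreasing
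and $1$-Lipschitz. Fix types $R$ and $S$, and let
$h(x)=(t-d(S)+x)^+-u_t(S)$, so that $d_iq_i(S)=h(d_i)$ for $i\in S$. The function
$h$ is convex with $h(0)=0$, hence superadditive on $[0,\infty)$. Therefore
\[
u_t(S)+\sum_{i\in S\setminus R}d_iq_i(S)
\ \le\ u_t(S)+h\big(d(S\setminus R)\big)
\ =\ u_t(S\cap R)
\ \le\ u_t(R)+d(R\setminus S).
\]
This is~\eqref{eq:ic}, because $q_i(S)=1$ for $i\in R\setminus S$.
\end{proof}

By Lemma~\ref{lem:bound}, the revenue of $M_t$ is
\[
F(t)=H+c\,\E\big[(1-2|S|)\,(t-d(S))^+\big].
\]
This function is concave on $[0,\infty)$: the term for $S=\emptyset$ is linear,
and every other term is a negative multiple of a convex function. It attains its
maximum, since it is continuous and has slope $c\,(1-2\mu)=-1$ beyond $d(N)$.

\begin{lemma}\label{lem:opt}
The optimal feasible mechanisms are exactly the $M_t$ for which $t$ maximizes
$F$.
\end{lemma}

\begin{proof}
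Take any feasible mechanism and let $t=u(\emptyset)\ge0$. Applying~\eqref{eq:ic}
with $S=\emptyset$ gives $u(R)\ge t-d(R)$ for every $R$. Together with $u\ge0$,
this shows that $u\ge u_t$, with equality at $\emptyset$. All other types have
negative coefficients in Lemma~\ref{lem:bound}, so $\Rev\le F(t)$. Equality
holds exactly when $u=u_t$ and~\eqref{eq:q} holds, that is, when the mechanism
is $M_t$.
\end{proof}

\subsection{From Slopes to Allocations}

For an integer $T\ge0$, define
\[
\sigma(T)=\sum_{S:\ d(S)\le T}\pi(S)\,(1-2|S|).
\]

\begin{corollary}\label{cor:sign}
Suppose that $d(S^*)=T+1$ and that $S^*$ contains an item $j$ with $d_j=1$. Then
every optimal auction gives item $j$ to type $S^*$ with probability $1$ if
$\sigma(T)>0$, and with probability $0$ if $\sigma(T)<0$.
\end{corollary}

\begin{proof}
By Section~\ref{sec:plan} and Lemma~\ref{lem:opt}, an optimal auction induces
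$M_t$ for some maximizer $t$ of $F$, so
\[
q_j(S^*)=(t-T)^+-(t-T-1)^+ .
\]
Each $d(S)$ is an integer, so $F$ is linear on $[T,T+1]$ with slope
$c\,\sigma(T)$. If the slope is positive, concavity forces $t\ge T+1$ and hence
$q_j(S^*)=1$. If it is negative, concavity forces $t\le T$ and hence
$q_j(S^*)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Hardness of Mechanism Design}
\label{sec:hard}

\begin{definition}[\knap]
Given positive integers $w_1,\dots,w_n$ and $T$, count the {\em solutions}, that
is, the sets $S\subseteq\{1,\dots,n\}$ with $\sum_{i\in S}w_i\le T$.
\end{definition}

This standard \sharpP-hard problem is also the starting point
of~\cite{DDT14}.\footnote{For completeness: counting the perfect matchings of a
graph is \sharpP-hard~\cite{Valiant79}. Given a graph with vertices $1,\dots,r$
and $m\ge1$ edges, let $b=m+1$ and give the edge $\{i,j\}$ weight $b^i+b^j$. The
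weight of an edge set lists its degrees in base $b$, so the perfect matchings are
the sets of weight exactly $T=\sum_{i=1}^rb^i$. Their number is the difference of
the counts for capacities $T$ and $T-1$.} We may assume that $w_1=1$, because
passing to the weights $1,2w_1,\dots,2w_n$ and the capacity $2T+1$ just doubles
the count.

\subsection{From a Count to a Number}

Let $\cnt_k$ be the number of solutions of size $k$. Put $B=4^n$ and
\[
W=\sum_{k=1}^n(2k-1)\,\cnt_k\,B^{-k}.
\]
Each coefficient $(2k-1)\,\cnt_k$ is at most $(2n-1)2^n<B$. So $W\in[0,1)$, and
these coefficients are its digits in base $B$. From $W$ we can therefore read
off the number of solutions, $1+\sum_{k=1}^n\cnt_k$.

Since $B^nW$ is an integer, binary search finds $W$ after $2n^2$ questions of the
form ``is $W<z$?'', where $z=(\ell+\frac12)B^{-n}$ for an integer
$0\le\ell<B^n$. Every such $z$ lies in $(0,1)$ and differs from $W$.

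\subsection{Hardness of Mechanism Design: Reduction from \#Knapsack}

To answer one such question, take the items $N=\{0,1,\dots,n\}$ with
\[
d_0=T,\quad p_0=\frac1{2-z},
\qquad\text{and}\qquad
d_i=w_i,\quad p_i=\frac B{B+1}\quad(1\le i\le n).
\]
The types with $d(S)\le T$ are the knapsack solutions and the single extra type
$\{0\}$. A solution of size $k$ has probability $\pi(\emptyset)B^{-k}$, and
$\{0\}$ has probability $\pi(\emptyset)(1-z)$. Adding the contributions of
$\emptyset$, of the nonempty solutions and of $\{0\}$, we obtain
\begin{equation}\label{eq:key}
\sigma(T)=\pi(\emptyset)\,\big(1-W-(1-z)\big)=\pi(\emptyset)\,(z-W)\ne0 .
\end{equation}

Compute $\mu=\sum_i(1-p_i)$. If $\mu\le\frac12$, the answer is ``yes'' and no
query is needed: the types omitted from $\sigma(T)$ all have $1-2|S|<0$, so
$\sigma(T)\ge\E[1-2|S|]=1-2\mu\ge0$.

Otherwise, define the low values by~\eqref{eq:a}. This gives an instance with
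positive rational values and rational probabilities, computable in polynomial
time. Apply Corollary~\ref{cor:sign} with $S^*=\{0,1\}$ and $j=1$.
By~\eqref{eq:key}, {\em every optimal auction gives item $1$ to type $\{0,1\}$
with probability $1$ if $W<z$, and with probability $0$ otherwise.} So the
promise holds, and at most $2n^2$ queries solve \knap. This proves part~(b).

For part~(a), let $(\mathcal C,\mathcal S)$ be an expected polynomial-time
solution. To answer a query, run $\mathcal C$ on the instance and then run
$\mathcal S$ once on the type $\{0,1\}$.\footnote{We may assume that the encoding
passed to $\mathcal S$ has polynomial length, by restarting $\mathcal C$ whenever
it exceeds twice its expected time bound.} The allocation probability of item $1$
is $0$ or $1$, so this one sample determines it without error. Thus \knap, and
with it every function in \sharpP, can be computed with zero error in expected
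polynomial time. Hence $\mathtt{P}^{\#\mathtt{P}}\subseteq\mathtt{ZPP}$.\qed

\section{Conclusion}

On the instances above, the optimal mechanism is explicit except for one number,
the utility left to the highest type. Deciding whether to raise that number from
$T$ to $T+1$ means weighing a gain at the highest type against a loss at every
other type that fits in a knapsack of capacity $T$. Any optimal auction, in any
format, must make this comparison correctly, and it shows the outcome in how it
allocates one item.

\end{document}
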